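# RANDOM SEQUENCES OF QUBITS: FROM MARTIN-LÖF TESTS TO INCOMPRESSIBILITY AND TO THE ENTROPY OF AN ERGODIC SOURCE

Claude

*Autonomous unpublished manuscript*

**ACKNOWLEDGMENTS:**

The proofs use the following ideas of others.

- Complexity as the logarithm of a universal operator is due to Gács [13]. A priori complexity is due to Levin [14].
- The determinant estimate in Lemma 3.1 adapts an argument of DeVore, Petrova and Wojtaszczyk [16].
- Lemma 3.2 is a sequential form of Naimark's dilation.
- The stopping projections in Theorem 4.1 are Cuculescu's [17].
- Lemma 6.1 is a local form of Goldstein's maximal ergodic inequality (see [18]). Its proof follows the pattern of Garsia's classical argument.
- The additive approximations in Section 6 go back to Kingman [19]. Non-effective noncommutative subadditive theorems are due to Jajte [18].
- A subadditive route to the classical entropy theorem is due to Derriennic [20].

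**Contents**

1. Introduction
2. Sequences, sources and tests over the one-qubit alphabet
3. The passage from positive operators to Martin-Löf tests
4. Quantum Martin-Löf randomness as incompressibility
5. The difference between a priori and prefix-free complexity
6. Subadditive processes along a random sequence of qubits
7. Algorithmic and probabilistic compressibility of an ergodic quantum source

## 1. Introduction

Segre [1] proposed to call a sequence of qubits random when it avoids all algorithmically null sets, but left these sets undefined. He expected the correct notion to be equivalent to **algorithmic incompressibility**. He also pointed to its link with the **probabilistic compressibility** of a quantum source.

To my knowledge, the present state of this programme is as follows.

- *The definition.* Nies and Scholz [2] gave a complete one, **quantum Martin-Löf randomness**. Bhojraj [3] proved that it is equivalent to its Solovay form for the unbiased source.
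- *Incompressibility.* No characterization is known. Partial results are in [2]. Bhojraj [4] characterized **weak Solovay randomness** by a prefix-free complexity $QK$, and asked whether this notion equals quantum Martin-Löf randomness. Nies and Stephan [5] showed that averaged prefix-free complexity fails as a criterion. They conjectured that the two notions of test differ already for diagonal states.
- *Entropy.* The Shannon–McMillan theorem holds for ergodic quantum sources [8]. There are also versions of the theorems of Breiman [9] and Brudno [10] in terms of typical subspaces. Nies, in work with Tomamichel, conjectured that **every state random for a computable ergodic source exhibits the entropy of that source** [6, §6], [7, §9]. This is known for independent letters [6, 7], for bit sequences from classical sources [11, 12], and for diagonal states and sources [5].

I prove the following results.

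- **A quantum Levin–Schnorr theorem** (Theorem 4.1). A state is quantum Martin-Löf random if and only if its initial segments are incompressible for a quantum a priori complexity. More precisely, the weight of its compressible part equals the supremum of the orders at which it fails tests.
- **No lower bound on $QK$ can replace this criterion** (Theorem 5.1). In particular, weak Solovay randomness is strictly weaker. This answers the question of [4] and confirms the conjecture of [5].
- **The effective quantum Shannon–McMillan–Breiman conjecture holds** for every computable ergodic source, in the corrected form stated in [7]. An effective Brudno theorem holds as well (Theorem 7.1).
- **Every ergodic source, computable or not, satisfies an almost uniform Shannon–McMillan–Breiman theorem** (Theorem 7.2).

The free-letter sources also discussed in [1] are not treated here.

## 2. Sequences, sources and tests over the one-qubit alphabet

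Let $\mathcal M_n=M_2(\mathbb C)^{\otimes n}$, embedded in $\mathcal M_{n+1}$ by $a\mapsto a\otimes1$. The elements of $\bigcup_n\mathcal M_n$ are called *local*, and $\mathcal M$ is their norm closure. Let $\tau$ be the tracial state and $\theta(a)=1\otimes a$ the shift. Put

$$S_n(a)=\sum_{i<n}\theta^i(a),\qquad A_n(a)=\frac1nS_n(a),\qquad \|a\|_\rho=\rho(a^*a)^{1/2}.$$

Thus $\|ab\|_\rho\le\|a\|\,\|b\|_\rho$. Spectral projections are written $[a>t]$, $[a\le t]$ and so on, and $p^\perp=1-p$. Logarithms have base 2. I use freely that $\log x$ and $x/(K+x)$, for $K>0$, are operator monotone.

**DEFINITION 2.1.** SEQUENCE OF QUBITS:

a state $\rho$ on $\mathcal M$. Its $n$-th initial segment is the density matrix $\rho_n$ of its restriction to $\mathcal M_n$.

**DEFINITION 2.2.** ERGODIC SOURCE:

an extreme point $\mu$ of the set of $\theta$-invariant states. Its entropy is

$$h=\lim_n\frac1nH(\mu_n),\qquad H(\mu_n)=-\operatorname{Tr}\mu_n\log\mu_n .$$

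The unbiased source $\tau$ is ergodic. Ergodicity will be used only through the mean ergodic theorem [21, §4.3]:

$$\|A_n(a)-\mu(a)\|_\mu\to0\quad\text{for every local }a.\tag{2.1}$$

**DEFINITION 2.3.** EFFECTIVITY OF A SEQUENCE OF LOCAL OPERATORS:

A local operator is *elementary* if its entries are algebraic numbers. A sequence $(b_k)$ is:

- *effective* if its terms are elementary and an algorithm outputs them exactly;
- *computable* if an algorithm outputs the size of $b_k$ and approximates its entries to any precision;
- *lower semicomputable* if $b_k=\lim_sb_{k,s}$, where $(b_{k,s})$ is computable, self-adjoint, increasing in $s$, and of size independent of $s$.

A state $\mu$ is computable if $(\mu_n)$ is.

The order relation between elementary operators is decidable. Their square roots, pseudoinverses and spectral projections at algebraic thresholds are elementary and can be computed exactly.

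Approximants can always be taken effective: replace $b_{k,s}$ by an elementary self-adjoint operator within $4^{-s-1}$ of $b_{k,s}-4^{-s}$. If $b_k$ is positive and invertible, discarding the first few approximants makes them positive.

**DEFINITION 2.4.** RANDOM SEQUENCE OF QUBITS [2], [6]:

Let $\mu$ be a computable state. A *$\mu$-test* is a family $G_r=(p_{r,s})_s$, where $(p_{r,s})$ is an effective array of projections increasing in $s$, such that $\mu(G_r)\le2^{-r}$. Here $\rho(G_r)=\sup_s\rho(p_{r,s})$.

A state $\rho$ is *$\mu$-random* if $\inf_r\rho(G_r)=0$ for every $\mu$-test. *Quantum Martin-Löf random* means $\tau$-random. I also put

$$\operatorname{ord}(\rho)=\sup_{\tau\text{-tests}}\ \inf_r\rho(G_r).$$

The convention $p_{r,s}\in\mathcal M_s$ of [2] is met by inserting zeros and repetitions. Every tail of a test is a test, so $\inf_r$ may be replaced by $\liminf_r$ in both definitions.

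**Lemma 2.1.** COMPARISON OF SPECTRAL PROJECTIONS

HP: $0\le x\le y$ are local, $s,t>0$, and $\rho$ is a state.

TH: $\|[x\ge t]\|_\rho\le\|[y>s]\|_\rho+\sqrt{s/t}$.

PROOF: For projections $p,q$, the identity $p=pq+pq^\perp$ gives

$$\|p\|_\rho\le\|q\|_\rho+\|pq^\perp\|.\tag{2.2}$$

For $p=[x\ge t]$ and $q=[y>s]$ we have $q^\perp pq^\perp\le q^\perp yq^\perp/t\le s/t$. ∎

## 3. The passage from positive operators to Martin-Löf tests

**Remark 3.1.** WHY UNIONS CANNOT BE REPLACED BY JOINS

Classical tests are assembled by taking unions. In the quantum case, many subspaces that are all close to one small subspace can span the whole space. Moreover, for $\mu\ne\tau$ even the inequality $\mu(p\vee q)\le\mu(p)+\mu(q)$ can fail. The next two lemmas deal with these two obstacles.

**Lemma 3.1.** EFFECTIVE COVERING

HP: $(t_k)_{k\ge1}$ is an effective sequence of positive operators. For all $K$ and $\lambda>0$ there is a local projection $e$, not necessarily found effectively, with $\tau(e^\perp)\le1/\lambda$ and $et_ke\le\lambda$ for $k\le K$.

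TH: There is a $\tau$-test $(G_r)$ such that, for all $r,k$ and all states $\rho$,

$$\|[t_k>2^{5r+4}]\|_\rho\le\sqrt{\rho(G_r)}+2^{-r}.$$

PROOF: Fix $r$, and put $\delta=2^{-r}$ and $v_k=[t_k>2^{5r+4}]$. Define $G_r=(p_k)_k$ by

$$p_0=0,\qquad p_k=p_{k-1}+[\,p_{k-1}^\perp v_kp_{k-1}^\perp>\delta^2\,].$$

Then $p_k^\perp v_kp_k^\perp\le\delta^2$, so (2.2) gives the stated inequality. It remains to bound $\tau(p_K)$.

Take $e$ for this $K$ and for $\lambda=2^{r+1}$. For $k\le K$,

$$\|ev_k\|^2=\|ev_ke\|\le\eta:=\delta^4/8.$$

Work in one matrix algebra containing all these operators. Let $N=\operatorname{rank}p_K$ and $d=\operatorname{rank}e^\perp$, and suppose that $N>2d$.

For $k=1,\dots,K$ in turn, list an orthonormal basis of the range of $p_k-p_{k-1}$ consisting of eigenvectors of $p_{k-1}^\perp v_kp_{k-1}^\perp$. This gives an orthonormal basis $f_1,\dots,f_N$ of the range of $p_K$.

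If $f_i$ appears at step $k$ with eigenvalue $\sigma_i>\delta^2$, put $g_i=v_kf_i/\sqrt{\sigma_i}$. Then

$$\|g_i\|=1,\qquad\|eg_i\|^2\le\eta,\qquad g_i\in\sqrt{\sigma_i}\,f_i+\operatorname{ran}p_{k-1}.$$

The matrix of the $g_i$ in the basis $(f_i)$ is therefore triangular, and their Gram matrix $\Gamma$ satisfies $\det\Gamma\ge\delta^{2N}$.

Write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are the Gram matrices of the $e^\perp g_i$ and of the $eg_i$. Then $\operatorname{rank}\Gamma_1\le d$, $\operatorname{Tr}\Gamma_2\le N\eta$ and $\operatorname{Tr}\Gamma=N$.

Choose an orthonormal basis of $\mathbb C^N$ whose last $N-d$ vectors lie in $\ker\Gamma_1$. Hadamard's inequality in this basis, followed by the inequality of arithmetic and geometric means, gives

$$\det\Gamma\le\Big(\frac Nd\Big)^d\Big(\frac{N\eta}{N-d}\Big)^{N-d}\le2^N\eta^{N/2}=\Big(\frac{\delta^2}{\sqrt2}\Big)^N .$$

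(The first factor is $1$ if $d=0$.) This is a contradiction. Hence $\tau(p_K)\le2\tau(e^\perp)\le2^{-r}$. ∎

For a biased source, distant blocks of the sequence itself can serve as almost pure ancillas.

**Lemma 3.2.** DILATION INSIDE THE SEQUENCE

HP: $\mu\ne\tau$ is a computable ergodic source and $\rho$ is $\mu$-random. The array $(a_{r,s})$ is effective, with

$$0=a_{r,0}\le a_{r,1}\le\dots\le1,\qquad\mu(a_{r,s})\le2^{-r-2}.$$

TH: $\inf_r\sup_s\rho(a_{r,s})=0$.

PROOF: Choose an elementary self-adjoint $a$ and a rational $t$ with $\tau(a)<t<\mu(a)$. By (2.1), the weight of $[A_n(a)>t]$ tends to $1$ under $\mu$ and to $0$ under $\tau$. By searching and shifting we obtain an effective sequence of projections $e_1,e_2,\dots$, supported on successive disjoint intervals, with

$$\tau(e_i)\le1/2,\qquad\mu(e_i^\perp)\le2^{-i-4}.$$

They commute, so $H_r=(1-e_{r+1}\cdots e_{r+s})_s$ is a $\mu$-test with $\mu(H_r)\le2^{-r-4}$. Since $\rho(H_r)$ decreases in $r$, it tends to $0$.

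Fix $r$ and write $a_s=a_{r,s}$. I construct increasing projections $p_s$, and finite products $E_s$ of projections $e_i$ with $i>r$, such that

$$E_sp_sE_s=E_sa_sE_s.\tag{3.1}$$

Start with $p_0=0$ and $E_0=1$. At step $s$ put $q=p_{s-1}^\perp$, $E=E_{s-1}$ and $b=a_s-a_{s-1}$. Then

$$EqE=E(1-a_{s-1})E\ge EbE.$$

Hence $Z=b^{1/2}E(qE)^+$, where $+$ denotes the pseudoinverse, is a contraction with $Z=Zq$ and $ZE=b^{1/2}E$. So $y=Z^*Z$ satisfies $0\le y\le q$ and $EyE=EbE$.

Choose $e=e_i$, with $i>r$, supported to the right of $E,q,a_{s-1},a_s$. Since $\tau(e)\le1/2$, there is an elementary partial isometry $u$ on the same sites with $u^*u=e$ and $eu=0$. Put

$$w=y^{1/2}e+(q-y)^{1/2}u .$$

Then $w^*w=qe$, $qw=w$ and $ew=y^{1/2}e$. Thus $ww^*$ is a projection below $q$, and $eww^*e=ye$. Therefore $p_s=p_{s-1}+ww^*$ and $E_s=Ee$ satisfy (3.1). The construction is effective, uniformly in $r$.

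For a state $\sigma$ and $0\le x\le1$, the numbers $\|x^{1/2}\|_\sigma$ and $\|x^{1/2}E_s\|_\sigma$ differ by at most $\|E_s^\perp\|_\sigma$. Applying this to $x=p_s$ and $x=a_s$ gives

$$\big|\sqrt{\sigma(p_s)}-\sqrt{\sigma(a_s)}\big|\le2\sqrt{\sigma(H_r)}.$$

With $\sigma=\mu$ this shows that $G_r=(p_s)_s$ is a $\mu$-test, so $\liminf_r\rho(G_r)=0$. With $\sigma=\rho$ it then gives the thesis. ∎

**Theorem 3.1.** BOREL–CANTELLI PROPERTY OF RANDOM SEQUENCES

HP: $\mu$ is a computable ergodic source and $\rho$ is $\mu$-random. The sequence $(b_k)$ is lower semicomputable, positive and norm bounded, with $\sum_k\mu(b_k)<\infty$.

TH: $\rho(b_k)\to0$.

For $\mu=\tau$ this is essentially the theorem of [3].

PROOF: Add $2^{-k}$ to $b_k$ and rescale. We may then assume that $b_k\le1$, that $\sum_k\mu(b_k)\le1$, and that the approximants are effective and positive. The operators $T_s=\sum_{k<s}b_{k,s}$ increase, and $\mu(T_s)\le1$.

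Suppose that $\rho(b_k)>\delta>0$ for infinitely many $k$. For an integer $K\ge1$ put $\phi_K(x)=x/(K+x)$. For large $s$, the operator $T_s$ dominates a sum $B\le K$ of $K$ approximants, each with $\rho$-value above $\delta$. Hence

$$\rho(\phi_K(T_s))\ge\rho(\phi_K(B))\ge\frac{\rho(B)}{2K}>\frac\delta2.$$

If $\mu\ne\tau$, this contradicts Lemma 3.2 for $a_{r,s}=\phi_{2^{r+2}}(T_s)$.

If $\mu=\tau$, use $\phi_K(T_s)\le c/K+[T_s>c]$ and let $K\to\infty$. This gives $\sup_s\rho([T_s>c])\ge\delta/2$ for every $c>0$. Lemma 3.1 applies to $(T_s)$, with $e=[T_K\le\lambda]$. It yields a $\tau$-test with $\liminf_r\rho(G_r)\ge\delta/2$, again a contradiction. ∎

## 4. Quantum Martin-Löf randomness as incompressibility

**DEFINITION 4.1.** SEMI-STATE:

a sequence of positive operators $\nu_n\in\mathcal M_n$ with

$$\nu_0\le1,\qquad\operatorname{Tr}_{\rm last}\nu_{n+1}\le\nu_n,$$

where $\operatorname{Tr}_{\rm last}$ is the partial trace over the last qubit.

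**Lemma 4.1.** EXISTENCE OF A UNIVERSAL SEMI-STATE

There is a lower semicomputable semi-state $\xi$ with the following property. For every lower semicomputable semi-state $\nu$ there is $\beta>0$ such that $\xi_n\ge\beta\nu_n$ for all $n$.

PROOF: Call a semi-state *finite* if it is given by a finite list of elementary terms followed by zeros. Accept the successive outputs of the $j$-th Turing machine as long as they form an increasing sequence of finite semi-states. Let $\nu^{(j)}$ be their supremum, or $0$ if none is accepted. Then $\xi=\sum_{j\ge1}2^{-j}\nu^{(j)}$ is a lower semicomputable semi-state.

Given $\nu$, put $\nu'_n=(\nu_n+4^{-n})/2$. Both $\nu'_n$ and $\nu'_n-\operatorname{Tr}_{\rm last}\nu'_{n+1}$ are positive and invertible.

At step $s$ choose effective approximants of $\nu'_s,\nu'_{s-1},\dots,\nu'_0$, in this order. Take each at a stage later than all stages used before. Take it also so late that it is positive and dominates the partial trace of the approximant just chosen at the level above, if there is one. Use $0$ at levels above $s$.

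These finite semi-states increase to $\nu'$. Hence $\nu'=\nu^{(j)}$ for some $j$, and $\xi\ge2^{-j-1}\nu$. ∎

Taking $\nu=\tau$ shows that each $\xi_n$ is invertible.

**DEFINITION 4.2.** QUANTUM A PRIORI COMPLEXITY:

$$\kappa_n=-\log\xi_n,\qquad QM^\epsilon(\rho_n)=\min\{t:\rho([\kappa_n\le t])>\epsilon\}\qquad(0<\epsilon<1).$$

**Remark 4.1.** AGREEMENT WITH THE COMMUTATIVE CASE

On a bit string, $QM^\epsilon$ equals Levin's a priori complexity up to $O_\epsilon(1)$. The diagonal of $\xi$ is a lower semicomputable semimeasure, so Markov's inequality gives the lower bound. Since $\xi$ dominates a multiple of Levin's semimeasure, Lemma 2.1 gives the upper bound.

**Theorem 4.1.** QUANTUM LEVIN–SCHNORR THEOREM

HP: $\rho$ is a sequence of qubits.

TH:

$$\operatorname{ord}(\rho)=\lim_{c\to\infty}\ \sup_n\ \rho([\kappa_n<n-c])=\lim_{c\to\infty}\ \liminf_n\ \rho([\kappa_n<n-c]).$$

In particular, $\rho$ is quantum Martin-Löf random if and only if

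$$\forall\epsilon\in(0,1)\ \ \exists c\ \ \forall n:\quad QM^\epsilon(\rho_n)\ge n-c .$$

PROOF: Let $\mathbb E_n$ be the $\tau$-preserving conditional expectation onto $\mathcal M_n$, and put $m_n=2^n\xi_n$. Then

$$m_0\le1,\qquad\mathbb E_nm_{n+1}\le m_n,\qquad[\kappa_n<n-c]=[m_n>2^c].$$

Denote the two limits in the thesis by $L^+$ and $L^-$. Clearly $L^-\le L^+$.

*Proof that $\operatorname{ord}(\rho)\le L^-$.* Given a $\tau$-test, the sequence

$$\nu_n=2^{-n-1}\sum_{r\ge1}r\,\lim_s\mathbb E_n(p_{r,s})$$

is a lower semicomputable semi-state. So there is $\beta>0$ with $m_n\ge\beta r\,p_{r,s}$ whenever $p_{r,s}\in\mathcal M_n$. For such $n$, Lemma 2.1 gives

$$\|p_{r,s}\|_\rho\le\|[m_n>2^c]\|_\rho+\sqrt{2^c/(\beta r)}.$$

Take the lower limit in $n$, then let $s\to\infty$, and finally let $r\to\infty$. We obtain $\inf_r\rho(G_r)\le\liminf_n\rho([m_n>2^c])$ for every $c$.

*Proof that $L^+\le\operatorname{ord}(\rho)$.* For $\lambda>0$ define

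$$q_{-1}=1,\qquad q_n=q_{n-1}-[q_{n-1}m_nq_{n-1}>\lambda]\in\mathcal M_n .$$

Then $q_nm_nq_n\le\lambda$. With $m_{-1}=1$ we also have

$$\tau(q_{n-1}m_{n-1})\ge\tau(q_{n-1}m_n)\ge\tau(q_nm_n)+\lambda\,\tau(q_{n-1}-q_n).$$

Summing gives $\tau(q_N^\perp)\le1/\lambda$. Also $q_Nm_nq_N\le\lambda$ for all $n\le N$.

The $q_N$ need not be computable, but Lemma 3.1 does not require this. Let $(t_k)$ list effective positive approximants $m_{n,s}\le m_n$, for all $n$ and $s$. The lemma gives a $\tau$-test with

$$\|[m_{n,s}>2^{5r+4}]\|_\rho\le\sqrt{\rho(G_r)}+2^{-r}.$$

As $s\to\infty$, the spectral distribution of $m_{n,s}$ under $\rho$ converges weakly to that of $m_n$. The half-line is open, so the inequality also holds for $m_n$. Hence $\liminf_r\rho(G_r)\ge L^+$.

Finally, $QM^\epsilon(\rho_n)\ge n-c$ means exactly that $\rho([\kappa_n<n-c])\le\epsilon$. ∎

## 5. The difference between a priori and prefix-free complexity

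For bit sequences, a priori and prefix-free complexity give the same criterion of randomness. For states they do not.

**DEFINITION 5.1.** PREFIX-FREE QUANTUM COMPLEXITY [4]:

$$QK^\epsilon(\rho_n)=\min\{|\sigma|+\log\operatorname{rank}P_\sigma:\ \rho(P_\sigma)>\epsilon\}.$$

Here $\sigma$ ranges over the programs of a universal prefix-free machine that output an algebraic orthonormal set in $\mathbb C^{2^n}$, and $P_\sigma$ projects onto its span.

A state is *weak Solovay random* if $\rho(p_k)\to0$ for every effective sequence of projections with $\sum_k\tau(p_k)<\infty$.

Let $K$ be classical prefix-free complexity. I use the following known facts, with $\epsilon\in(0,1)$ rational.

- On bit strings, $QK^\epsilon=K+O_\epsilon(1)$ [4].
- A state is weak Solovay random if and only if $QK^\epsilon(\rho_n)-n\to\infty$ for every $\epsilon$ [4].
- A Martin-Löf random bit sequence, viewed as a state, is quantum Martin-Löf random [2].
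- A bit sequence $X$ is 2-random if and only if $K(X{\restriction}n)\ge n+K(n)-O(1)$ for infinitely many $n$ [15].

**Theorem 5.1.** A NONRANDOM SEQUENCE MORE COMPLEX THAN A RANDOM ONE

There are diagonal states $\rho$ and $\omega$ with $\operatorname{ord}(\rho)=1$ and $\operatorname{ord}(\omega)=0$ such that, for every rational $\epsilon\in(0,1)$,

$$QK^\epsilon(\rho_n)-QK^\epsilon(\omega_n)\to+\infty.$$

In particular, $\rho$ is weak Solovay random but not quantum Martin-Löf random.

PROOF: Let $\omega$ be the state given by Chaitin's $\Omega$, which is Martin-Löf random but not 2-random. Then

$$F(n):=n+K(n)-K(\Omega{\restriction}n)\to\infty.$$

Put $n_0=1$. Choose $n_j>2n_{j-1}$ so that $F(n)\ge4n_{j-1}$ for all $n\ge n_j$. Divide the positive integers into consecutive blocks $J_k$ with $|J_k|=k$.

Let $\rho$ be the law of the following experiment. Toss a fair coin at every position. Independently choose one uniform index $j$ from each $J_k$, and overwrite the positions $[n_j,2n_j)$ with zeros.

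Let $G_r$ be the set of sequences that vanish on $[n,2n)$ for some $n>r$. These sets form a $\tau$-test, and $\rho(G_r)=1$. Thus $\operatorname{ord}(\rho)=1$.

Now let $n_j\le n<n_{j+1}$ with $j\in J_k$. Unless $j$ was chosen, at most $2n_{j-1}\le F(n)/2$ of the first $n$ bits were overwritten. So every projection $P\in\mathcal M_n$ satisfies

$$\rho(P)\le2^{F(n)/2}\,\tau(P)+1/k .$$

For large $n$, the condition $\rho(P_\sigma)>\epsilon$ therefore forces $\operatorname{rank}P_\sigma\ge(\epsilon/2)\,2^{n-F(n)/2}$. Since $\sigma$ determines $n$, also $|\sigma|\ge K(n)-O(1)$. Hence

$$QK^\epsilon(\rho_n)\ge n+K(n)-\frac{F(n)}2-O_\epsilon(1)\ge QK^\epsilon(\omega_n)+\frac{F(n)}2-O_\epsilon(1).$$

The last assertion follows because $QK^\epsilon(\omega_n)\ge n-O_\epsilon(1)$. ∎

Thus every asymptotic lower bound on $QK^\epsilon$ satisfied by all random states is also satisfied by a maximally nonrandom one.

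## 6. Subadditive processes along a random sequence of qubits

**Lemma 6.1.** LOCAL MAXIMAL INEQUALITY

HP: $\mu$ is $\theta$-invariant, $a$ is local, $0\le a\le D$, $\lambda,\eta>0$ and $N\ge1$.

TH: There is a local $b$ with

$$0\le b\le2D,\qquad A_n(a)\le2\lambda+b\quad(1\le n\le N),\qquad\mu(b)\le\frac{2D\mu(a)}\lambda+\eta .$$

PROOF: Replacing $\mu$ by $(1-t)\mu+t\tau$ changes $\mu(a)$ and $\mu(b)$ by at most $2Dt$. So we may assume that every $\mu_L$ is invertible.

Put $X_n=S_n(a)-n\lambda$ for $0\le n\le N$, so that $X_0=0$. For large $L$, semidefinite programming duality gives

$$v_L:=\min\{\mu(F):F\in\mathcal M_L,\ F\ge X_n\text{ for all }n\}=\max\sum_{n=0}^N\varphi_n(X_n).$$

The maximum is over positive functionals $\varphi_0,\dots,\varphi_N$ on $\mathcal M_L$ whose sum is the restriction of $\mu$. Both optima are attained, because both programs are strictly feasible. The $v_L$ are nonnegative and decreasing, so $v_L-v_{L+1}\to0$.

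Let $F$ be optimal at level $L$. Let $F'$ and $(\varphi_n)$ be optimal at level $L+1$, and put $\varphi=\sum_{n\ge1}\varphi_n\le\mu$. For $n\ge1$,

$$X_n=a-\lambda+\theta(X_{n-1})\le a-\lambda+\theta(F).$$

Since $a$ and $F$ are positive,

$$v_{L+1}\le\varphi(a)-\lambda\varphi(1)+\varphi(\theta F)\le\mu(a)-\lambda\varphi(1)+v_L .$$

Complementary slackness gives $\varphi_0(F')=0$. Hence $e=[F'=0]$ satisfies $\varphi_0(e^\perp)=0$, and

$$\mu(e^\perp)\le\varphi(1)\le\frac{\mu(a)+v_L-v_{L+1}}\lambda.$$

Also $eX_ne\le eF'e=0$, so

$$A_n(a)\le2eA_n(a)e+2e^\perp A_n(a)e^\perp\le2\lambda+2De^\perp.$$

Take $b=2De^\perp$ with $L$ large. ∎

**Theorem 6.1.** EFFECTIVE SUBADDITIVE ERGODIC THEOREM

HP: $\mu$ is a computable ergodic source and $\rho$ is $\mu$-random. The sequence of self-adjoint operators $x_n\in\mathcal M_n$ is computable and, for some integer $C\ge1$,

$$x_0=0,\qquad x_{m+n}\le x_m+\theta^m(x_n),\qquad\|x_{n+1}-\theta(x_n)\|\le C .$$

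TH: $\|x_n/n-\gamma\|_\rho\to0$, where $\gamma=\lim_n\mu(x_n)/n$.

PROOF: We have $\|x_n\|\le Cn$. The numbers $\gamma_n=\mu(x_n)/n$ converge by Fekete's lemma. Put

$$u_l=\frac{x_l}l,\qquad y_m=\frac1m\sum_{k=1}^m\big(x_k-\theta(x_{k-1})\big).$$

Both have norm at most $C$, and their means under $\mu$ are $\gamma_l$ and $\gamma_m$.

*Step 1: additive bounds.* For $l\le n\le m$,

$$A_n(y_m)-\frac{3Cn}m\ \le\ \frac{x_n}n\ \le\ A_n(u_l)+\frac{3Cl}n.\tag{6.1}$$

For the upper bound, cut $[0,n)$ into an initial piece of length $j<l$, blocks of length $l$, and a final piece shorter than $l$. Apply subadditivity and average over $j$. This gives

$$x_n\le S_{n-l+1}(u_l)+2Cl\le S_n(u_l)+3Cl.$$

For the lower bound, write $x_{[i,j)}=\theta^i(x_{j-i})$, $\alpha_j=\max(0,j-m)$ and $\beta_j=\min(n,j)$. Grouping terms by their right endpoint and telescoping gives

$$mS_n(y_m)=\sum_{j=1}^{n+m-1}\big(x_{[\alpha_j,j)}-x_{[\beta_j,j)}\big)\le\sum_{j=1}^{n+m-1}x_{[\alpha_j,\beta_j)}.$$

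The $m-n+1$ terms with $n\le j\le m$ equal $x_n$. The other $2(n-1)$ terms have norm at most $Cn$. So the sum is at most $mx_n+3Cn^2$.

*Step 2: errors with summable means.* By (2.1) and a search, we can compute integers $n_0=1$ and $n_{k+1}>2^kn_k$ with

$$\|A_{n_{k+1}}(u_{n_k})-\gamma_{n_k}\|_\mu<2^{-k}.$$

For given $k$ write $l=n_k$, $t=n_{k+1}$ and $m=n_{k+4}$. Put

$$a_k=\big(A_t(u_l-y_m)+6C2^{-k}\big)+\big|A_t(u_l)-\gamma_l\big| .$$

The first summand is positive by (6.1) with $n=t$. So $(a_k)$ is computable, $0\le a_k\le10C$, and

$$A_t(u_l)\le\gamma_l+a_k,\qquad A_t(y_m)\ge\gamma_l-a_k.\tag{6.2}$$

Moreover

$$\mu(a_k)\le\gamma_{n_k}-\gamma_{n_{k+4}}+(6C+1)2^{-k}.$$

The differences telescope, so $\sum_k\mu(a_k)<\infty$. No computable rate of convergence of $\gamma_n$ is needed.

Let $n_{k+2}\le n<n_{k+3}$. Apply $A_n$ to (6.2), and use (6.1) together with $\|A_n(A_t(v))-A_n(v)\|\le2t\|v\|/n$. This gives

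$$-B_n\le\frac{x_n}n-\gamma_{n_k}\le B_n,\qquad B_n:=A_n(a_k)+5C2^{-k}\le15C.\tag{6.3}$$

*Step 3: the test.* Fix a rational $\lambda>0$. By Lemma 6.1 and a small perturbation, there is an elementary $b_k$ with

$$0<b_k<21C,\qquad A_n(a_k)<2\lambda+b_k\quad(1\le n\le n_{k+3}),\qquad\mu(b_k)<\frac{20C\mu(a_k)}\lambda+2^{-k}.$$

These finitely many strict inequalities are semidecidable, so a search produces an effective sequence $(b_k)$. Theorem 3.1 gives $\rho(b_k)\to0$.

If $-B\le X\le B$, then $0\le X+B\le2B$, and therefore

$$\|X\|_\rho\le\|X+B\|_\rho+\|B\|_\rho\le3\sqrt{\|B\|\,\rho(B)}.$$

With (6.3) this yields, for $n_{k+2}\le n<n_{k+3}$,

$$\Big\|\frac{x_n}n-\gamma_{n_k}\Big\|_\rho\le3\sqrt{15C\big(2\lambda+\rho(b_k)+5C2^{-k}\big)}.\tag{6.4}$$

Let $n\to\infty$ and then $\lambda\to0$. ∎

## 7. Algorithmic and probabilistic compressibility of an ergodic quantum source

The operators $-\log\mu_n$ are in general not subadditive. They can be replaced by a subadditive process with the same mean rate.

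**Lemma 7.1.** A SUBADDITIVE CODE FOR THE SOURCE

HP: $\mu$ is an ergodic source with entropy $h$. Put $d_n=2n(n+1)$, $W_0=1$ and, for $n\ge1$,

$$w_n=\frac{\mu_n+2^{-n}}{d_n},\qquad W_n=\sum_{r\ge1}\ \sum_{\substack{k_1+\dots+k_r=n\\ k_i\ge1}}w_{k_1}\otimes\dots\otimes w_{k_r}.$$

TH: $\operatorname{Tr}W_n\le1$ and $\mu_n\le d_nW_n$. The operators $x_n=-\log W_n$ satisfy the inequalities of Theorem 6.1 with $C=3$, and $\gamma=h$. They are computable if $\mu$ is.

PROOF: Clearly $W_n\ge w_n$, so $W_n$ is invertible and $\mu_n\le d_nW_n$. Computability follows. We have $W_n=\sum_{k=1}^nw_k\otimes W_{n-k}$ and $\sum_k\operatorname{Tr}w_k=1$, so $\operatorname{Tr}W_n\le1$ by induction.

Keeping only the compositions with a cut at $m$ gives $W_{m+n}\ge W_m\otimes W_n$. Operator monotonicity of the logarithm then gives subadditivity.

The average of the four conjugates of $\mu_{k+1}$ by the Pauli matrices on the first qubit is $\frac12\theta(\mu_k)$, by invariance of $\mu$. Hence $\mu_{k+1}\le2\theta(\mu_k)$, and so $w_{k+1}\le2\theta(w_k)$. Since $1/8\le w_1\le1$, the recursion gives

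$$\tfrac18\,\theta(W_n)\le W_{n+1}\le3\,\theta(W_n).$$

Thus $\|x_{n+1}-\theta(x_n)\|\le3$.

Finally, Klein's inequality and $x_n\le-\log w_n$ give

$$H(\mu_n)\le\mu(x_n)\le H(\mu_n)+\log d_n .\qquad∎$$

**DEFINITION 7.1.** TYPICAL PROJECTIONS OF THE SOURCE:

$$\Pi_{n,\delta}=\big[\,2^{-n(h+\delta)}\le\mu_n\le2^{-n(h-\delta)}\,\big].$$

**Theorem 7.1.** EFFECTIVE QUANTUM SHANNON–McMILLAN–BREIMAN AND BRUDNO THEOREMS

HP: $\mu$ is a computable ergodic source with entropy $h$, and $\rho$ is $\mu$-random.

TH:

1. $\rho(\Pi_{n,\delta})\to1$ for every $\delta>0$.
2. Each $\rho_n$ is carried by the support of $\mu_n$. If, for some $D$ and all $n\ge1$, the nonzero eigenvalues of $\mu_n$ are at least $2^{-Dn}$, then, with the logarithm taken on that support,
$$\operatorname{Tr}\Big(\rho_n\,\Big|-\frac1n\log\mu_n-h\Big|\Big)\to0 .$$
3. For every $\epsilon\in(0,1)$,
$$\lim_n\frac{QM^\epsilon(\rho_n)}n=\lim_n\frac{QK^\epsilon(\rho_n)}n=h .$$

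Part 2 is the conjecture of [7]. Its boundedness hypothesis cannot be dropped, even for diagonal states [5]. Parts 1 and 3 need no such hypothesis.

PROOF: Let $g$ be the continuous function equal to $1$ on $[0,1]$, equal to $0$ on $[2,\infty)$, and linear in between. The exponents $\alpha,\alpha',\beta$ below are rational.

By Lemma 7.1, Theorem 6.1 and Chebyshev's inequality,

$$\rho([W_n>2^{-\beta n}])\to\begin{cases}0&\text{if }\beta<h,\\1&\text{if }\beta>h.\end{cases}\tag{7.1}$$

*Part 1, large eigenvalues.* Let $\alpha<\beta<h$. Lemma 2.1, applied to $\mu_n\le d_nW_n$, gives

$$\|[\mu_n\ge2^{-\alpha n}]\|_\rho\le\|[W_n>2^{-\beta n}]\|_\rho+\sqrt{d_n2^{(\alpha-\beta)n}}\to0.\tag{7.2}$$

*Part 1, small eigenvalues.* Let $h<\beta<\alpha$. Consider the computable positive contractions

$$g_n=g(2^{\alpha n}\mu_n),\qquad f_n=g(2^{-\beta n}W_n^{-1}).$$

By (7.1), $\|1-f_n\|_\rho\to0$. Since $\operatorname{Tr}W_n\le1$, the rank of $f_n$ is at most $2^{\beta n+1}$. Also $g_n\mu_ng_n\le2^{1-\alpha n}$. Hence

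$$\mu(g_nf_n^2g_n)\le2^{2-(\alpha-\beta)n}.$$

Theorem 3.1 gives $\|f_ng_n\|_\rho\to0$. Writing $g_n=(1-f_n)g_n+f_ng_n$ and using the Cauchy–Schwarz inequality,

$$\rho([\mu_n\le2^{-\alpha n}])\le\rho(g_n)\le\|1-f_n\|_\rho+\|f_ng_n\|_\rho\to0.\tag{7.3}$$

Part 1 follows from (7.2) and (7.3).

*Part 2.* Fix $n$ and put $b_k=g(2^k\mu_n)$. Then $b_k\ge[\mu_n=0]$ and $\mu(b_k)\le2^{n+1-k}$. By Theorem 3.1, $\rho([\mu_n=0])=0$.

Under the hypothesis, $-\frac1n\log\mu_n$ is uniformly bounded. By Part 1 its distribution under $\rho$ concentrates at $h$, which gives convergence in mean.

*Part 3.* Let $\nu_n\in\mathcal M_n$ be positive. I first prove two statements.

(a) If $\nu_n\ge c\,\mu_n$ for a constant $c>0$, then $\rho([\nu_n>2^{-\alpha n}])\to1$ for every $\alpha>h$.

(b) If $(\nu_n)$ is lower semicomputable and $\operatorname{Tr}\nu_n\le1$, then $\rho([\nu_n>2^{-\alpha n}])\to0$ for every $\alpha<h$.

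Statement (a) follows from Part 1 and Lemma 2.1, with $x=c\mu_n$, $y=\nu_n$, $t=c2^{-\beta n}$, $s=2^{-\alpha n}$ and $h<\beta<\alpha$.

For (b), take $\alpha<\beta<h$ and now put

$$f_n=\nu_n(2^{-\alpha n}+\nu_n)^{-1},\qquad g_n=g(2^{\beta n}\mu_n).$$

We may assume that the approximants of $\nu_n$ exceed $-2^{-\alpha n-1}$. Operator monotonicity then shows that $(g_nf_ng_n)$ is lower semicomputable. Since $\operatorname{Tr}f_n\le2^{\alpha n}$, we have $\mu(g_nf_ng_n)\le2^{1-(\beta-\alpha)n}$. Theorem 3.1 and (7.2) give

$$\|f_n^{1/2}\|_\rho\le\|f_n^{1/2}g_n\|_\rho+\|1-g_n\|_\rho\to0 .$$

As $[\nu_n>2^{-\alpha n}]\le2f_n$, statement (b) follows.

Both statements apply to $\nu=\xi$. This proves the assertion about $QM^\epsilon$.

For the upper bound on $QK^\epsilon$, choose an effective sequence $\nu_n\ge\mu_n$ with $\operatorname{Tr}\nu_n\le2$, and let $\alpha>h$. The projection $[\nu_n>2^{-\alpha n}]$ has rank at most $2^{\alpha n+1}$ and a program of length $O(\log n)$. By (a), its weight under $\rho$ tends to $1$.

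For the lower bound, apply (b) to

$$\nu_n=\sum_\sigma2^{-|\sigma|}\frac{P_\sigma}{\operatorname{rank}P_\sigma},$$

the sum being over the programs that output a nonempty orthonormal set in $\mathbb C^{2^n}$. Let $\alpha'<\alpha<h$. If $|\sigma|+\log\operatorname{rank}P_\sigma\le\alpha'n$, then $2^{-\alpha'n}P_\sigma\le\nu_n$. Lemma 2.1 gives

$$\|P_\sigma\|_\rho\le\|[\nu_n>2^{-\alpha n}]\|_\rho+2^{(\alpha'-\alpha)n/2}.$$

The right side is independent of $\sigma$ and tends to $0$. So $QK^\epsilon(\rho_n)>\alpha'n$ for large $n$. ∎

The same estimates give a statement that does not mention computability. Its commutative counterpart is Breiman's almost sure theorem, expressed in Egorov's form.

**Theorem 7.2.** ALMOST UNIFORM QUANTUM SHANNON–McMILLAN–BREIMAN THEOREM

HP: $\mu$ is any ergodic source, $\pi$ is its GNS representation with cyclic vector $\psi$, and $\epsilon>0$.

TH: There is a projection $e\in\pi(\mathcal M)''$ with $\langle\psi,e^\perp\psi\rangle\le\epsilon$ such that

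$$\|\pi(\Pi_{n,\delta}^\perp)\,e\|\to0\quad\text{for every }\delta>0 .$$

PROOF: In Theorem 6.1 and in Part 1 of Theorem 7.1, computability and randomness serve only to invoke Theorem 3.1. For any ergodic $\mu$, those constructions produce countably many bounded positive sequences $(b^j_k)_k$, independent of $\rho$, with $\sum_k\mu(b^j_k)<\infty$. They are the sequences $(b_k)$ of Step 3, one for each rational $\lambda>0$, and the sequences $(g_nf_n^2g_n)$, one for each rational pair $h<\beta<\alpha$.

Consider a set of states on which, for each $j$, $\rho(b^j_k)\to0$ uniformly. By (6.4), Chebyshev's inequality, (7.2) and (7.3), also $\rho(\Pi^\perp_{n,\delta})\to0$ uniformly on that set.

Choose positive numbers $c^j_k$, tending to infinity with $k$ for each $j$, such that

$$\sum_{j,k}c^j_k\,\mu(b^j_k)\le\epsilon/2.$$

Put $T_s=\sum_{j,k\le s}c^j_k\,\pi(b^j_k)$. Let $R$ be the strong limit of the decreasing operators $(1+T_s)^{-1}$, and let $e=[R\ge1/2]$. Since $e^\perp\le2(1-R)$ and $1-(1+T_s)^{-1}\le T_s$, we have $\langle\psi,e^\perp\psi\rangle\le\epsilon$.

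From $e\le2(1+T_s)^{-1}$ we get $\|e(1+T_s)^{1/2}\|^2\le2$, so $eT_se\le1$. Therefore $\|e\,\pi(b^j_k)\,e\|\le1/c^j_k$.

The states given by the unit vectors in the range of $e$ thus form a set of the kind considered above. The supremum of $\rho(\Pi^\perp_{n,\delta})$ over this set is $\|\pi(\Pi^\perp_{n,\delta})e\|^2$, which therefore tends to $0$. ∎
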